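\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\def\E{{\mathbb{E}}}
\def\P{{\mathbb{P}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}

\begin{document}

\title{Tail behavior of triangular BEKK processes:\\ A Mellin transform approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Matsui and Pedersen on the component-wise tails of bivariate BEKK-ARCH(1) processes with simultaneously triangularizable coefficients. One identity for the Mellin transform of the stationary law covers both components and both orderings of the tail indexes, and the tails are read off from a residue. The proof uses neither renewal theory, the Kesten--Goldie theorem nor Breiman's lemma. It works in any dimension, shows that the tail constants are positive, and provides a remainder term.
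\end{abstract}

\section{Introduction}

This paper concerns the stationary law of the $\R^d$-valued BEKK-ARCH(1) process of Engle and Kroner (1995),
\begin{equation}\label{bekk}
X_t=H_t^{1/2}Z_t,\qquad H_t=C+\sum_{i=1}^l A_iX_{t-1}X_{t-1}'A_i',
\end{equation}
where the $Z_t$ are i.i.d.\ $N(0,I_d)$, $C$ is positive definite, and $A_1,\dots,A_l$ are real $d\times d$ matrices. Matsui and Pedersen (2019, Theorem 6.1; MP below) determined the tails when $d=2$ and one change of basis makes all the $A_i$ upper triangular. In that basis the diagonal entries define two indexes $\alpha_1$ and $\alpha_2$, which are assumed to differ. The second component then has tail index $\alpha_2$, and the first has tail index $\alpha_1\wedge\alpha_2$.

The known proofs treat the second component, the case $\alpha_1<\alpha_2$ and the case $\alpha_1>\alpha_2$ by three separate arguments. We obtain all three statements, with their constants, from one calculation. Its tools are H\"older's inequality, Mellin inversion and the residue theorem.

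Section \ref{sec:sre} rewrites \eqref{bekk} as a stochastic recurrence equation (SRE) and constructs the stationary solution. Section \ref{sec:existing} reviews the earlier proofs and explains the new one. Section \ref{sec:prelim} contains two elementary lemmas. In Section \ref{sec:main} we derive the theorem of MP from a single $d$-dimensional statement, which is proved in the Appendix. Section \ref{sec:concl} concludes.

We use the following notation. The letters $u,v,w$ denote row vectors, $e_i$ is the $i$th unit row vector, and a prime denotes transposition. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\|\xi\|_2=(\E\xi^2)^{1/2}$. The variable $s$ is complex and $r$ is its real part. Constants $K>0$ and $\rho\in(0,1)$ may change from line to line, but do not depend on $n$.

\section{The triangular BEKK process as a stochastic recurrence equation}\label{sec:sre}

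Suppose that $U_i=PA_iP^{-1}$ is upper triangular for every $i$. Let $M_t=\sum_{i=1}^l m_{i,t}U_i$ with independent standard normal $m_{i,t}$, and let $\Sigma=PCP'$. As in Pedersen and Wintenberger (2018) and MP, the chain $Y_t=PX_t$ has the same Gaussian transition law as
\begin{equation}\label{sre}
Y_t=M_tY_{t-1}+Q_t,\qquad Q_t\sim N(0,\Sigma),\qquad t\in\Z .
\end{equation}
For $d=2$, the following assumption is the setting of MP. It is in force throughout.

\begin{assumption}\label{ass}
$(M_t)$ and $(Q_t)$ are independent i.i.d.\ sequences. The matrix $M_t$ is upper triangular with centered, jointly Gaussian entries $M_{ij,t}$, and $Q_t\sim N(0,\Sigma)$ with $\Sigma$ positive definite. For each $i$ there is an $\alpha_i>0$ with $\E|M_{ii,0}|^{\alpha_i}=1$.
\end{assumption}

Put $\kappa_i(s)=\E|M_{ii,0}|^s$. On $[0,\infty)$ this function is strictly convex, and it equals one at $0$ and at $\alpha_i$. Hence $\kappa_i<1$ on $(0,\alpha_i)$, $\kappa_i>1$ on $(\alpha_i,\infty)$, and
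\[
k_i:=\kappa_i'(\alpha_i)=\E\big[|M_{ii,0}|^{\alpha_i}\log|M_{ii,0}|\big]>0 .
\]
Let $\Pi_0=I_d$ and $\Pi_n=M_0M_{-1}\cdots M_{1-n}$.

\begin{lemma}\label{lem:moments}
Let $0<r<\min_i\alpha_i$. Then $\E\|\Pi_n\|^r\le K\rho^n$. The SRE \eqref{sre} has an almost surely unique strictly stationary solution. It satisfies $Y_0=\sum_{n\ge0}\Pi_nQ_{-n}$, its law is symmetric, and $\E|Y_0|^r<\infty$.
\end{lemma}

\begin{proof}
An entry of $\Pi_n$ is a sum of at most $(n+1)^d$ products of $n$ independent factors, and each product has fewer than $d$ off-diagonal factors. Thus
\[
\E\|\Pi_n\|^r\le K(n+1)^{d(r+1)}\max_i\kappa_i(r)^n\le K\rho^n .
\]
So the series converges almost surely and in $L^r$, and its shifts solve \eqref{sre}. Replacing $(Q_t)$ by $(-Q_t)$ gives the symmetry. The difference $\Delta_t$ of two stationary solutions satisfies $\Delta_0=\Pi_n\Delta_{-n}\to0$ in probability.
\end{proof}

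\section{Existing proofs and the present contribution}\label{sec:existing}

The proof in MP adapts to signed coefficients a scheme that Damek et al.\ (2019) devised for positive ones. It has three parts.
\begin{enumerate}
\item[(a)] The tail of $Y_{2,0}$ comes from the Kesten--Goldie theorem (Kesten, 1973; Goldie, 1991).
\item[(b)] For $\alpha_1<\alpha_2$, the tail of $Y_{1,0}$ comes from Goldie's implicit renewal theorem, whose hypothesis is checked separately for $\alpha_1\le1$ and $\alpha_1>1$.
\item[(c)] For $\alpha_1>\alpha_2$, the series for $Y_{1,0}$ is split into four pieces. Breiman's lemma handles one piece, each of the other three needs its own estimate, and an iterated limit joins them.
\end{enumerate}
Matsui and \'Swi\k{a}tkowski (2018) extend this scheme to non-negative $d\times d$ matrices by induction over the coordinates. Damek and Matsui (2022) treat $2\times2$ real matrices with general laws, again case by case. For signed coefficients they prove positivity of the constant in (b) only under an additional condition; MP do not address it.

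We replace (a)--(c) by one step. Let $\alpha_j$ be the smallest index, and let $u$ be a row vector. We show that
\begin{equation}\label{idea}
(1-\kappa_j(s))\,\E|uY_0|^s\quad\text{continues analytically across the line }r=\alpha_j .
\end{equation}
To do so, we write $\E|uY_0|^s$ as a telescoping series along a random sequence of row vectors $v_n$. Up to a geometrically small error, $v_{n+1}$ is $v_n$ times an independent copy of $M_{jj,0}$. Each term of the series is therefore nearly $\kappa_j(s)$ times the preceding one, and multiplication by $1-\kappa_j(s)$ leaves only the errors.

Several ingredients are borrowed. Reading the tail of a scalar SRE from a pole of its Mellin transform goes back at least to de Calan et al.\ (1985). The scalar form of \eqref{idea}, and the proof of positivity by ruling out higher moments, appear in Guivarc'h (2006, Section 7.2); see also Alsmeyer et al.\ (2013). Telescoping along products of the coefficients is the starting point of Goldie (1991) and of Alsmeyer and Mentemeier (2012). The counting in Lemma \ref{lem:moments} follows Damek et al.\ (2019) and Matsui and \'Swi\k{a}tkowski (2018), and H\"older's inequality is used much as in (b). What we have not found in earlier work is the identity \eqref{identity} for triangular matrices, together with the estimate \eqref{holderphi} that makes its right-hand side converge.

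\section{Preliminaries}\label{sec:prelim}

Let $\mu(s)=\E|N|^s$ with $N$ standard normal. Integration by parts gives $\mu(s+2)=(s+1)\mu(s)$, and so
\begin{equation}\label{decay}
|\mu(s)|\le\mu(r+4)/|s|^2,\qquad r>0 .
\end{equation}

\begin{lemma}\label{lem:power}
Let $0<\gamma\le1$ and $r>\gamma$. For $x,y\ge0$,
\begin{equation}\label{power}
|x^s-y^s|\le\gamma^{-1}|s|\,|x-y|^\gamma(x+y)^{r-\gamma}.
\end{equation}
For centered Gaussian variables $\xi$ and $\zeta$,
\begin{equation}\label{gauss}
\big|\E|\xi|^s-\E|\zeta|^s\big|\le\frac{\mu(r+4)}{\gamma|s|}\,\|\xi-\zeta\|_2^\gamma\,\big(\|\xi\|_2+\|\zeta\|_2\big)^{r-\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
If $y\le x$, then $|x^s-y^s|\le|s|x^{r-\gamma}\int_y^xt^{\gamma-1}dt$, and $x^\gamma-y^\gamma\le(x-y)^\gamma$. This gives \eqref{power}. Since $\E|\xi|^s=\mu(s)\|\xi\|_2^s$, the bound \eqref{gauss} follows from \eqref{power} and \eqref{decay}.
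\end{proof}

The next lemma turns \eqref{idea} into a tail estimate.

\begin{lemma}\label{lem:residue}
Fix $j$, and write $\kappa=\kappa_j$ and $\alpha=\alpha_j$. Let $X$ be symmetric with $\E|X|^r<\infty$ for $0<r<\alpha$. Suppose that $G$ is analytic and $O(1/|s|)$ in a strip $|r-\alpha|<\varepsilon$, where $\varepsilon<\alpha$, and that $(1-\kappa(s))\E|X|^s=G(s)$ for $\alpha-\varepsilon<r<\alpha$. Then, for some $\eta>0$,
\[
\P(X>x)=\frac{G(\alpha)}{2\alpha k_j}\,x^{-\alpha}+O(x^{-\alpha-\eta}),\qquad x\to\infty .
\]
\end{lemma}

\begin{proof}
Since $\log|M_{jj,0}|$ has a density, $|\kappa(s)|<1$ on the line $r=\alpha$ except at $s=\alpha$. By \eqref{decay}, $\kappa(s)\to0$ as $|s|\to\infty$ in the strip. Hence, for a small $\eta>0$, the only zero of $1-\kappa$ with $|r-\alpha|\le\eta$ is the simple zero at $\alpha$. Now $\int_0^\infty\P(X>x)x^{s-1}dx=\E|X|^s/(2s)$, so Mellin inversion gives
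\[
\P(X>x)=\frac1{2\pi\mathrm i}\int_{r=\alpha-\eta}\frac{G(s)\,x^{-s}}{2s(1-\kappa(s))}\,ds .
\]
The integrand is $O(x^{-r}|s|^{-2})$ for large $|s|$, so we may move the line to $r=\alpha+\eta$. The pole at $\alpha$ contributes the main term, and the new integral is $O(x^{-\alpha-\eta})$.
\end{proof}

\section{Simultaneous triangularization}\label{sec:main}

Here is Theorem 6.1 of MP, with the positivity of the constants made explicit.

\begin{theorem}\label{thm:MP}
Let $d=2$ and $\alpha_1\ne\alpha_2$, and put $D_0=M_{12,0}Y_{2,-1}+Q_{1,0}$. The stationary solution of \eqref{sre} satisfies, as $x\to\infty$,
\[
x^{\alpha_2}\,\P(\pm Y_{2,0}>x)\to c_2,\qquad
x^{\alpha_1\wedge\alpha_2}\,\P(\pm Y_{1,0}>x)\to
\begin{cases}\bar c_1&\text{if }\alpha_1<\alpha_2,\\ \tilde c_1&\text{if }\alpha_1>\alpha_2,\end{cases}
\]
where
\begin{align*}
c_2&=\frac1{2\alpha_2k_2}\E\big[|M_{22,0}Y_{2,-1}+Q_{2,0}|^{\alpha_2}-|M_{22,0}Y_{2,-1}|^{\alpha_2}\big],\\
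\bar c_1&=\frac1{2\alpha_1k_1}\E\big[|M_{11,0}Y_{1,-1}+D_0|^{\alpha_1}-|M_{11,0}Y_{1,-1}|^{\alpha_1}\big],\\
\tilde c_1&=c_2\lim_{n\to\infty}\E\Big|\sum_{i=1}^n(M_{11,0}\cdots M_{11,2-i})\,M_{12,1-i}\,(M_{22,-i}\cdots M_{22,1-n})\Big|^{\alpha_2},
\end{align*}
and empty products equal one. The constants are finite, $c_2$ and $\bar c_1$ are positive, and $\tilde c_1$ is positive unless $M_{12,0}=0$ almost surely.
\end{theorem}

\begin{remark}
We have corrected misprints in the constants displayed in the 2019 version of MP. There, $Y_{i,0}$ stands for $Y_{i,-1}$, one $M_{11}$ in $c_2$ stands for $M_{22}$, and $\tilde c_1$ has $\alpha_1$ and $M_{12,-i}$ in place of $\alpha_2$ and $M_{12,1-i}$. The corrected forms agree with Damek and Matsui (2022).
\end{remark}

The three limits are instances of the following statement, which is proved in the Appendix.

\begin{theorem}\label{thm:one}
Let $d\ge1$, and suppose that $\alpha:=\alpha_j<\alpha_i$ for all $i\ne j$. For every row vector $u$, the limit $L(u)=\lim_{n\to\infty}\E|u\Pi_ne_j'|^\alpha$ exists and is finite. Moreover, for some $\eta>0$,
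\[
\P(\pm uY_0>x)=c\,L(u)\,x^{-\alpha}+O(x^{-\alpha-\eta}),\qquad x\to\infty,
\]
where
\[
c=\frac1{2\alpha k_j}\E\big[|Y_{j,0}|^\alpha-|M_{jj,0}Y_{j,-1}|^\alpha\big]\in(0,\infty).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:MP}]
We have $L(e_j)=1$, because $e_j\Pi_ne_j'$ is a product of $n$ independent copies of $M_{jj,0}$. For $Y_{2,0}$, apply Theorem \ref{thm:one} with $d=1$ to the second row of \eqref{sre}. For $Y_{1,0}$, apply it with $d=2$ and $u=e_1$. If $j=1$, the constant is $\bar c_1$. If $j=2$, it is $c_2L(e_1)=\tilde c_1$, since the sum in $\tilde c_1$ is $e_1\Pi_ne_2'$.

If $\tilde c_1=0$, the remainder term shows that $\E|Y_{1,0}|^\beta<\infty$ for some $\beta>\alpha_2$. Then
\[
M_{12,0}Y_{2,-1}=Y_{1,0}-M_{11,0}Y_{1,-1}-Q_{1,0}
\]
has a finite moment of order $\beta$. The two factors on the left are independent, and $\E|Y_{2,-1}|^\beta=\infty$ because $c_2>0$. Hence $M_{12,0}=0$ almost surely.
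\end{proof}

Since $u$ is arbitrary, Theorem \ref{thm:one} also applies to the original process $X_0=P^{-1}Y_0$.

\begin{example}
Let $d=2$ and $\alpha_2<\alpha_1$, and suppose that $L(u)=0$ for some $u\ne0$. We have
\[
\theta Y_{2,-1}=uY_0-M_{11,0}\,uY_{-1}-uQ_0,\qquad \theta=u_1M_{12,0}+u_2(M_{22,0}-M_{11,0}).
\]
The argument just given yields $\theta=0$, that is, $uM_0=M_{11,0}u$ almost surely. As $\alpha_1\ne\alpha_2$, the vector $u$ is not a multiple of $e_2$. So $u$ and $e_2$ form a common basis of left eigenvectors of the $U_i$. Consequently, if the $A_i$ are not simultaneously diagonalizable, both components of $X_0$ have tail index $\alpha_2$. This decides the case left open in Example 6.5 of MP.
\end{example}

\begin{example}
Let the $U_i$ be diagonal, and let $u$ be a row of $P^{-1}$. Discard the coordinates $i$ with $u_i=0$. If the smallest remaining index $\alpha_j$ is attained only once, then $L(u)=|u_j|^{\alpha_j}>0$, so that component of $X_0$ has tail index $\alpha_j$. This is the tail statement in Theorem 5.3 of MP.
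\end{example}

\section{Concluding remarks}\label{sec:concl}

The proof uses the Gaussian structure of the BEKK model, most visibly in \eqref{decay}, which allows a plain contour shift where one would otherwise need a Tauberian or renewal theorem. We make no claim about the non-Gaussian extension mentioned in Remark 6.2 of MP; for this see Damek and Matsui (2022). The smallest index must also be attained only once, since the proof needs an exponent $p$ between it and the others. When $\alpha_1=\alpha_2$, a case outside the theorem of MP, Damek and Matsui (2022) show that logarithmic factors appear.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix: Proof of Theorem \ref{thm:one}}

Write $\kappa=\kappa_j$ and $a_t=M_{jj,t}$. Fix $p>\alpha$ with $p<\alpha_i$ for all $i\ne j$, and let $\delta=\min\{1,\alpha\}/4$. Since $p(\alpha-\delta)/(p-\delta)<\alpha$, we can choose $\varepsilon\in(0,\alpha/2)$ such that
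\[
q:=p(\alpha+\varepsilon-\delta)/(p-\delta)<\alpha .
\]
From now on $s$ lies in the strip $|r-\alpha|<\varepsilon$, so that $r>2\delta$. The constants $K$ and $\rho$ do not depend on $s$, $v$, $w$ or $y$. For random variables $V\ge0$ and $W\ge1$, H\"older's inequality gives
\begin{equation}\label{holder}
\E[V^\delta W^{r-\delta}]\le(\E V^p)^{\delta/p}(\E W^q)^{1-\delta/p}.
\end{equation}

\medskip\noindent\textbf{Step 1: Moments.}
Let $B_t$ be $M_t$ with columns $j+1,\dots,d$ set to zero. Put
\[
v_0=u,\qquad v_{n+1}=v_nB_{-n},\qquad b_n=v_ne_j' .
\]
For $n\ge1$, $v_n$ is $u\Pi_n$ with its last $d-j$ coordinates set to zero; in particular $b_n=u\Pi_ne_j'$. For $y\in\R^d$ let $\bar y=(y_{j+1},\dots,y_d)'$. We apply Lemma \ref{lem:moments} to the whole system, to its lower right block of order $d-j$, and to its upper left block of order $j-1$; an empty block contributes zero. This gives
\begin{equation}\label{moments}
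\E|Y_0|^q+\E|v_n|^q\le K,\qquad \E|\bar Y_0|^p<\infty,\qquad \E|v_n-b_ne_j|^p\le K\rho^n .
\end{equation}
Since $e_jB_t=a_te_j$, we have $v_{n+1}-a_{-n}v_n=(v_n-b_ne_j)(B_{-n}-a_{-n}I_d)$. The two factors are independent, so
\begin{equation}\label{step}
\E|v_{n+1}-a_{-n}v_n|^p\le K\rho^n .
\end{equation}

\medskip\noindent\textbf{Step 2: The estimate.}
For deterministic $v$ and $y$, the variables $\xi=v(M_0y+Q_0)$ and $\zeta=vB_0y$ are centered Gaussian and linear in $v$. They satisfy
\[
\|\xi\|_2+\|\zeta\|_2\le K|v|(1+|y|),\qquad \|\xi-\zeta\|_2\le K|v|(1+|\bar y|).
\]
Define
\[
\psi_s(v,y)=\E|\xi|^s-\E|\zeta|^s,\qquad \phi_s(v)=\E\,\psi_s(v,Y_{-1}).
\]
Let $|v|+|w|=1$. The difference $\psi_s(v,y)-\psi_s(w,y)$ consists of four terms, and we apply \eqref{gauss} with $\gamma=2\delta$ to them in pairs. Pairing each $\xi$ with its $\zeta$, or else the two $\xi$'s and the two $\zeta$'s, gives the bounds
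\[
\frac K{|s|}(1+|\bar y|)^{2\delta}(1+|y|)^{r-2\delta}
\qquad\text{and}\qquad
\frac K{|s|}|v-w|^{2\delta}(1+|y|)^r .
\]
Taking their geometric mean,
\[
|\psi_s(v,y)-\psi_s(w,y)|\le\frac K{|s|}\,|v-w|^\delta(1+|\bar y|)^\delta(1+|y|)^{r-\delta}.
\]
At $y=Y_{-1}$ the right-hand side is integrable, by \eqref{holder} and \eqref{moments}. Also $\psi_s(\lambda v,y)=|\lambda|^s\psi_s(v,y)$ for real $\lambda$. Taking $w=0$ shows that $\phi_s(v)$ is well defined and, by dominated convergence, analytic in the strip. For all $v$ and $w$ we obtain
\begin{equation}\label{holderphi}
\phi_s(\lambda v)=|\lambda|^s\phi_s(v),\qquad
|\phi_s(v)-\phi_s(w)|\le\frac K{|s|}\,|v-w|^\delta(|v|+|w|)^{r-\delta}.
\end{equation}
Combining this with \eqref{holder}--\eqref{step},
\begin{equation}\label{geometric}
\E|\phi_s(v_{n+1})-\phi_s(a_{-n}v_n)|+\E|\phi_s(v_n)-\phi_s(b_ne_j)|\le K\rho^n/|s| .
\end{equation}

\medskip\noindent\textbf{Step 3: The identity.}
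Let $r<\alpha$ and $F_s(v)=\E|vY_0|^s$. The vector $Y_{-1}$ is independent of $(M_0,Q_0)$ and distributed as $Y_0$, so $\phi_s(v)=F_s(v)-\E F_s(vB_0)$. Hence $\E\phi_s(v_n)=\E F_s(v_n)-\E F_s(v_{n+1})$. Since $|\E F_s(v_n)|\le\E|v_n|^r\,\E|Y_0|^r\to0$ by Lemma \ref{lem:moments}, we get
\[
\E|uY_0|^s=\sum_{n\ge0}\E\phi_s(v_n).
\]
By homogeneity and independence, $\kappa(s)\E\phi_s(v_n)=\E\phi_s(a_{-n}v_n)$. Therefore
\begin{equation}\label{identity}
(1-\kappa(s))\,\E|uY_0|^s=\phi_s(u)+\sum_{n\ge0}\E\big[\phi_s(v_{n+1})-\phi_s(a_{-n}v_n)\big]=:G(s).
\end{equation}
Each term of $G$ is analytic in the whole strip, by \eqref{holderphi} and because $v_n$ has moments of all orders. By \eqref{geometric}, $G$ is analytic and $O(1/|s|)$ there. Lemma \ref{lem:residue} now gives
\begin{equation}\label{tail}
\P(\pm uY_0>x)=\frac{G(\alpha)}{2\alpha k_j}\,x^{-\alpha}+O(x^{-\alpha-\eta}).
\end{equation}

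\medskip\noindent\textbf{Step 4: The constant.}
Since $\kappa(\alpha)=1$, the series for $G(\alpha)$ telescopes. Together with \eqref{geometric}, this gives
\begin{equation}\label{value}
G(\alpha)=\lim_{n\to\infty}\E\phi_\alpha(v_n)=\lim_{n\to\infty}\phi_\alpha(e_j)\,\E|b_n|^\alpha .
\end{equation}
The expectation defining $c$ converges absolutely, by \eqref{power} with $\gamma=\delta$ and \eqref{holder} with $V=|Y_{j,0}-a_0Y_{j,-1}|$, which lies in $L^p$ by \eqref{moments}. Conditioning on $Y_{-1}$ shows that $\phi_\alpha(e_j)=2\alpha k_jc$.

It remains to prove that $c>0$. For $u=e_j$ we have $\E|b_n|^\alpha=1$, so \eqref{tail} reads $\P(\pm Y_{j,0}>x)=cx^{-\alpha}+O(x^{-\alpha-\eta})$. Thus $c\ge0$, and $c=0$ would imply $\E|Y_{j,0}|^\beta<\infty$ for some $\beta>\alpha$. Given $(M_t)$, however, $Y_{j,0}$ is centered Gaussian with variance $\sum_{n\ge0}e_j\Pi_n\Sigma\Pi_n'e_j'$. For every $n$ this is at least $\lambda_0(a_0\cdots a_{1-n})^2$, where $\lambda_0>0$ is the smallest eigenvalue of $\Sigma$. Hence
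\[
\E|Y_{j,0}|^\beta\ge\mu(\beta)\lambda_0^{\beta/2}\kappa(\beta)^n\to\infty,
\]
and so $c>0$. By \eqref{value}, the limit $L(u)$ exists and $G(\alpha)=2\alpha k_j\,c\,L(u)$. Inserting this in \eqref{tail} completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{ADM}
{\sc Alsmeyer, G., Damek, E. and Mentemeier, S.} (2013)
Precise tail index of fixed points of the two-sided smoothing transform.
In {\em Random Matrices and Iterated Random Functions}, Springer. arXiv:1206.3970.

\bibitem{AM}
{\sc Alsmeyer, G. and Mentemeier, S.} (2012)
Tail behaviour of stationary solutions of random difference equations: the case of regular matrices.
{\em Journal of Difference Equations and Applications}, {\bf 18}, 1305--1332.

\bibitem{DM}
{\sc Damek, E. and Matsui, M.} (2022)
Tails of bivariate stochastic recurrence equation with triangular matrices.
{\em Stochastic Processes and their Applications}, {\bf 150}. arXiv:2110.04546.

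\bibitem{DMS}
{\sc Damek, E., Matsui, M. and \'Swi\k{a}tkowski, W.} (2019)
Componentwise different tail solutions for bivariate stochastic recurrence equations with application to GARCH(1,1) processes.
{\em Colloquium Mathematicum}, {\bf 155}, 227--254.

\bibitem{CLNP}
{\sc de Calan, C., Luck, J.M., Nieuwenhuizen, Th.M. and Petritis, D.} (1985)
On the distribution of a random variable occurring in 1D disordered systems.
{\em Journal of Physics A}, {\bf 18}, 501--523.

\bibitem{EK}
{\sc Engle, R.F. and Kroner, K.F.} (1995)
Multivariate simultaneous generalized ARCH.
{\em Econometric Theory}, {\bf 11}, 122--150.

\bibitem{Go}
{\sc Goldie, C.M.} (1991)
Implicit renewal theory and tails of solutions of random equations.
{\em Annals of Applied Probability}, {\bf 1}, 126--166.

\bibitem{Gu}
{\sc Guivarc'h, Y.} (2006)
Heavy tail properties of stationary solutions of multidimensional stochastic recursions.
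In {\em Dynamics \& Stochastics}, IMS Lecture Notes--Monograph Series {\bf 48}. arXiv:math/0608239.

\bibitem{Ke}
{\sc Kesten, H.} (1973)
Random difference equations and renewal theory for products of random matrices.
{\em Acta Mathematica}, {\bf 131}, 207--248.

\bibitem{MP}
{\sc Matsui, M. and Pedersen, R.S.} (2019)
Characterization of the tail behavior of a class of BEKK processes: A stochastic recurrence equation approach.
arXiv:1902.08364; later published in {\em Econometric Theory}. Numbering refers to the version of February 2019.

\bibitem{MS}
{\sc Matsui, M. and \'Swi\k{a}tkowski, W.} (2018)
Tail indices for $AX+B$ recursion with triangular matrices.
arXiv:1808.09678.

\bibitem{PW}
{\sc Pedersen, R.S. and Wintenberger, O.} (2018)
On the tail behavior of a class of multivariate conditionally heteroskedastic processes.
{\em Extremes}, {\bf 21}, 261--284.

\end{thebibliography}
\end{document}
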